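\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{The Ellis group of an $fsg$ group, by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\begin{document}
\maketitle

\begin{abstract}
Pillay proved that if $G$ is a measure-stable ($fsg$) group in an $NIP$ theory and $M$ is any model, then the ideal group of the flow $(S_G(M),G(M))$ is isomorphic to the compact group $G/G^{00}$. We give a short proof which starts from the definition of $fsg$. It exhibits one element of the enveloping semigroup that is constant on the fibres over $G/G^{00}$, and reads off the ideal group from it. The proof uses no measures, forking, products of types or structure theory of compact semigroups, and it does not need $NIP$. Pillay's theorem on externally definable generics comes out along the way.
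\end{abstract}

\section{Introduction and preliminaries}
Two groups can be attached to a definable group $G$ and a model $M$. Model theory supplies the compact quotient $G/G^{00}$. Topological dynamics supplies the ideal group, or Ellis group, of the action of $G(M)$ on the type space $S_G(M)$. Newelski \cite{Newelski1} proposed that they should agree in tame situations, and in \cite{Newelski2} he treated definably compact groups in the $o$-minimal setting. Pillay \cite[Theorem 3.8]{Pillay} proved that they agree, as topological groups, for all measure-stable groups in $NIP$ theories. Our aim is an elementary proof of that theorem. (References to \cite{Pillay} are to the arXiv version of January 2012.)\\

The argument in \cite{Pillay} first represents the enveloping semigroup as a semigroup of types. It finds the minimal ideal by constructing externally definable generics, using generic compact domination and results of \cite{HPS}. It then computes the ideal group in the semigroup of $f$-generic types, using the theory of \cite{HP}. Gannon and Rzepecki \cite{GR} give a recent account of this last computation, in the semigroup of invariant types of an $NIP$ theory. After further cases were settled in \cite{CPS}, Chernikov and Simon \cite{CS} proved Newelski's conjecture for all definably amenable $NIP$ groups, and Hoffmann and Krupi\'nski \cite{HK} have generalized their result to tame hereditarily amenable flows. These more general theorems need considerably deeper tools.\\

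We work with the enveloping semigroup as it is defined, as a set of functions. If one of these functions is constant on the fibres of $S_G(M)\to G/G^{00}$, then a direct calculation gives the minimal ideal, its idempotents, the ideal group and its topology (Proposition \ref{soft}). Such a function is provided by any global type which is finitely satisfiable in $M$ and fixed by $G^{00}$ on the right, and in section 3 we obtain such a type by compactness. This proves the theorem, in an arbitrary theory (Theorem \ref{main}). External generics are not needed for it, but the same lemmas give \cite[Theorem 3.4]{Pillay} in a few lines (Theorem \ref{external}). The only result we quote in the proofs is Fact \ref{logic}, which sets up the topological group $G/G^{00}$.\\

What is new here is the route, and the ingredients have the following sources. The content of Lemmas \ref{cover}--\ref{stab} is due to Hrushovski, Peterzil and Pillay \cite[Section 4]{HPP}. We prove them in full, largely by condensing their arguments. Proposition \ref{soft} is a form of the classical principle that a proximal extension does not change the Ellis group; see \cite[Chapter 10]{Auslander}. The rule (2) in its proof has counterparts for products of types in \cite[Section 2]{Pillay}, \cite[Section 3]{GR} and \cite{BY}. The first of these suggested our formulation.\\

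We now fix notation. Let $T$ be a complete theory in a language $L$, and let $\bar M$ be a model which is $\kappa$-saturated and strongly $\kappa$-homogeneous for a large strong limit cardinal $\kappa$. ``Small'' and ``bounded'' mean of size less than $\kappa$. As usual, models $M,M_0,N$ are taken to be small elementary submodels of $\bar M$, and ``definable'' allows parameters from $\bar M$. Let $G=G(\bar M)$ be a $\emptyset$-definable group.

We regard a global type $p\in S_G(\bar M)$ as an ultrafilter of definable subsets of $G$. We write $pg=\{Xg:X\in p\}$, and similarly $gp$ and $p^{-1}$. The type $p$ is {\em finitely satisfiable in $M$} if all its members meet $G(M)$. A subset $X$ of a group is {\em left generic} if the group equals $FX$ for some finite subset $F$, and {\em right generic} if it equals $XF$ for some finite subset $F$. A type is left (right) generic if all its members are.

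\begin{Definition}\label{fsg}
$G$ has $fsg$ if there are a global type $p_0\in S_G(\bar M)$ and a model $M_0$ such that all left translates of $p_0$ are finitely satisfiable in $M_0$.
\end{Definition}

When $T$ has $NIP$, these are the groups called {\em measure-stable} in \cite{Pillay}. They are also described there by the existence of a left invariant Keisler measure which is definable over, and finitely satisfiable in, some $M_0$. A reader starting from that description can take for $p_0$ any global type containing no null set.\\

By $G^{00}$ we mean the smallest subgroup of $G$ of bounded index which is type-definable over $\emptyset$. For $NIP$ theories, and for $fsg$ groups, allowing parameters gives the same group \cite{HPP}, although we will not need this. The following holds in any theory; see for example \cite[Chapter 8]{Simon}.

\begin{Fact}\label{logic}
$G^{00}$ is normal in $G$, and $G/G^{00}$ with the logic topology is a compact Hausdorff group. For each model $N$, the rule $tp(b/N)\mapsto bG^{00}$ defines a continuous surjection $\pi:S_G(N)\to G/G^{00}$.
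\end{Fact}

Since $G(M)$ is dense in $S_G(M)$, its image is dense in $G/G^{00}$.\\

For a group $\Gamma$, a {\em $\Gamma$-flow} is a nonempty compact Hausdorff space $Y$ on which $\Gamma$ acts by homeomorphisms. Its {\em enveloping semigroup} $E(Y)$ is the closure in $Y^Y$ of the set of maps $y\mapsto gy$, $g\in\Gamma$, with composition as the operation. It is compact and contains the identity map, and $h\mapsto hf$ is continuous for each $f$. A {\em left ideal} is a nonempty subset $I$ with $E(Y)I\subseteq I$. An {\em ideal group} is a set $uI$, where $I$ is a minimal left ideal and $u\in I$ is idempotent. As in \cite{Pillay}, it carries the {\em quotient topology} for the map $I\to uI$, $h\mapsto uh$.\\

The flows of interest have the following common form. For models $M\preceq N$, let $Y_N$ be the closure of $\{tp(g/N):g\in G(M)\}$ in $S_G(N)$. This is a $G(M)$-flow under left translation, and it is the Stone space of the algebra of traces $X\cap G(M)$ of $N$-definable sets $X$. Thus $Y_M=S_G(M)$. If $N$ is $|M|^+$-saturated, then the trace of any definable set is the trace of an $N$-definable one, and $Y_N$ is the space $S_{G,ext}(M)$ of {\em external types}. Newelski's question is often posed for the semigroup $S_{G,ext}(M)$, which is its own enveloping semigroup (see \cite{Newelski1}, \cite[Section 1]{HK}). By treating every $Y_N$ we cover both formulations.

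\section{Flows over a compact group}
This section contains all the dynamics that we need. Let $Y$ be a $\Gamma$-flow, let $K$ be a compact Hausdorff group, and let $g\mapsto\bar g$ be a homomorphism $\Gamma\to K$ with dense image. Let $\pi:Y\to K$ be a continuous map such that $\pi(gy)=\bar g\,\pi(y)$ for all $g\in\Gamma$ and $y\in Y$.

\begin{Proposition}\label{soft}
Suppose that some $f\in E=E(Y)$ is constant on each fibre of $\pi$. Then $I=Ef$ is a closed left ideal which is contained in every left ideal. It contains an idempotent, and for each idempotent $u\in I$, the set $uI$ with its quotient topology is a topological group isomorphic to $K$.
\end{Proposition}
\begin{proof}
Fix $y_0\in Y$ and define a continuous map $\theta:E\to K$ by $\theta(h)=\pi(hy_0)\pi(y_0)^{-1}$. For each $y\in Y$ the equation
\begin{equation}
\pi(hy)=\theta(h)\pi(y)
\end{equation}
holds when $h$ comes from $\Gamma$, and so by continuity for all $h\in E$. Hence $\theta$ is a homomorphism. It is onto, as its image is compact and dense.

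The left ideal $I=Ef$ is a continuous image of $E$, so it is compact, and $\theta(I)=K\theta(f)=K$. Every $v\in I$ is constant on the fibres of $\pi$, so (1) gives
\begin{equation}
\theta(h)=\theta(h')\ \Longrightarrow\ vh=vh'\qquad(v\in I,\ h,h'\in E).
\end{equation}

Let $J$ be a left ideal and $h\in J$. Choose $h'\in E$ with $\theta(h'h)=1=\theta(\mathrm{id})$. By (2), $f=fh'h\in J$. Thus $I\subseteq J$.

If $u\in I$ and $\theta(u)=1$, then $uu=u$ by (2), so $I$ contains an idempotent. Now let $u\in I$ be any idempotent. Then $\theta(u)=1$, so $\theta(uh)=\theta(h)$ for all $h\in I$. Therefore $\theta$ maps the subsemigroup $uI$ onto $K$, and by (2) it does so injectively. So $uI$ is a group isomorphic to $K$. This isomorphism turns the map $I\to uI$ into $\theta:I\to K$. The latter is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So the isomorphism is also a homeomorphism.
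\end{proof}

\section{Measure-stable groups}
From now on $G$ has $fsg$, and $T$ is arbitrary. With $p_0$ and $M_0$ as in Definition \ref{fsg}, put $p=p_0^{-1}$. Then every {\em right} translate of $p$ is finitely satisfiable in $M_0$. Let $M$ be any model. We will show that $p$ is finitely satisfiable in $M$ and is fixed by $G^{00}$.

\begin{Lemma}\label{cover}
Let $X\subseteq G$ be definable, and suppose that every right translate of $X$ meets $G(M)$. Then $G=FX$ for some finite $F\subseteq G(M)$.
\end{Lemma}
\begin{proof}
Given $g\in G$, choose $m\in Xg^{-1}\cap G(M)$. Then $g\in m^{-1}X$. So the small family $\{mX:m\in G(M)\}$ covers $G$, and by saturation a finite subfamily does.
\end{proof}

\begin{Lemma}\label{generic}
For definable $X\subseteq G$ the following are equivalent:
\newline
(i) $X$ is right generic,
\newline
(ii) $X$ belongs to some right translate of $p$,
\newline
(iii) $X$ is left generic.
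\end{Lemma}
\begin{proof}
If finitely many right translates of $X$ cover $G$, then one of them lies in $p$. So (i) implies (ii). Given (ii), every right translate of $X$ meets $G(M_0)$, and Lemma \ref{cover} for the model $M_0$ gives (iii). Finally, (iii)$\Rightarrow$(i) is the implication (i)$\Rightarrow$(iii) applied to $X^{-1}$.
\end{proof}

We call such sets {\em generic}. By (ii), all members of $p$ are generic, right translates of generic sets are generic, and generic sets meet $G(M_0)$. By (i), automorphisms of $\bar M$ preserve genericity.

\begin{Lemma}\label{meets}
Every generic set meets $G(M)$. In particular, $p$ is finitely satisfiable in $M$.
\end{Lemma}
\begin{proof}
Suppose that a definable set $X\subseteq G$ misses $G(M)$. Let $\bar a=(a_j)_j$ enumerate $G(M_0)$. The type $tp(\bar a/\emptyset)$, together with all the formulas $x_j\notin X$, is finitely satisfiable in $M$. So it is realized in $\bar M$, by $\sigma(\bar a)$ for some automorphism $\sigma$. Then $\sigma^{-1}(X)$ misses $G(M_0)$. Hence it is not generic, and neither is $X$.
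\end{proof}

\begin{Lemma}\label{stab}
$pg=p$ for all $g\in G^{00}$.
\end{Lemma}
\begin{proof}
Let $H$ be the kernel of the right action of $G$ on the orbit $\{pg:g\in G\}$. Each type in this orbit is determined by the traces of its members on $G(M_0)$. So the orbit is small and $H$ has bounded index.

An element $g$ lies in $H$ if and only if, for every definable $X\subseteq G$, no type in the orbit contains the symmetric difference $X\mathbin{\triangle}Xg$. By Lemma \ref{generic}, this says that no such set $X\mathbin{\triangle}Xg$ is generic. Hence $H$ is defined by the conditions
\begin{center}
``for no $z$ do $n$ left translates of $\phi(G,z)\mathbin{\triangle}\phi(G,z)g$ cover $G$'',
\end{center}
where $\phi(x,z)\in L$ and $n<\omega$. Each of these is an $L$-formula in $g$. So $H$ is type-definable over $\emptyset$, and therefore contains $G^{00}$.
\end{proof}

Before turning to the main theorem we recover the result of \cite{Pillay} on external generics. It will not be used afterwards.

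\begin{Theorem}\label{external}
(i) A definable set $X\subseteq G$ is generic if and only if $X\cap G(M)$ is left generic in $G(M)$, if and only if $X\cap G(M)$ is right generic in $G(M)$.
\newline
(ii) Taking traces on $G(M)$ is a bijection from the global generic types onto the left generic types of $S_{G,ext}(M)$. The latter exist, and coincide with the right generic types of $S_{G,ext}(M)$.
\end{Theorem}
\begin{proof}
(i) If $X$ is generic, then its right translates meet $G(M)$ by Lemma \ref{meets}. By Lemma \ref{cover}, $G=FX$ with $F\subseteq G(M)$ finite, and so $G(M)=F(X\cap G(M))$. Conversely, suppose that $G(M)\subseteq FX$ with $F$ finite. As $p$ is finitely satisfiable in $M$, we have $FX\in p$. So $FX$ is left generic, and hence so is $X$. The right-hand version follows by inversion.

(ii) Taking traces is a bijection from the global types finitely satisfiable in $M$ onto $S_{G,ext}(M)$, with inverse $q\mapsto\{X:X\cap G(M)\in q\}$. By Lemma \ref{meets} its domain contains every generic type, and $p$ is such a type. Now apply (i).
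\end{proof}

\begin{Theorem}\label{main}
Let $G$ be a $\emptyset$-definable $fsg$ group in any complete theory, and let $M$ be any model. Let $Y$ be either of the $G(M)$-flows $S_G(M)$ and $S_{G,ext}(M)$. Then $E(Y)$ has a unique minimal left ideal $I$, which is also its unique minimal closed left ideal. It contains an idempotent, and for every idempotent $u\in I$, the group $uI$ with its quotient topology is isomorphic to the compact group $G/G^{00}$.
\end{Theorem}
\begin{proof}
Write $Y=Y_N\subseteq S_G(N)$ as in section 1. By Fact \ref{logic} we are in the setting of section 2, with $\Gamma=G(M)$, $K=G/G^{00}$ and $\pi(tp(b/N))=bG^{00}$.

By Lemma \ref{meets} there is a net $(g_i)$ in $G(M)$ which converges to $p$, meaning that it eventually lies in each member of $p$. For every $b\in G$ the net $(g_ib)$ then converges to $pb$, so
\[
g_i\cdot tp(b/N)=tp(g_ib/N)\ \longrightarrow\ (pb){\upharpoonright}N .
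\]
Thus the maps $y\mapsto g_iy$ converge pointwise on $Y$, and their limit $f\in E(Y)$ satisfies $f(tp(b/N))=(pb){\upharpoonright}N$. If $bG^{00}=cG^{00}$, then $cb^{-1}\in G^{00}$ by normality, and $pc=p(cb^{-1})b=pb$ by Lemma \ref{stab}. So $f$ is constant on the fibres of $\pi$, and Proposition \ref{soft} gives the result.
\end{proof}

\end{document}
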